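\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Hyp}[Th]{Hypothesis}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\tS}{\widetilde S}
\newcommand{\spin}[1]{\langle #1\rangle}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\res}{{\downarrow}}
\newcommand{\rt}{\sqrt2\,}

\begin{document}
\title{Classification of multiplicity-free Kronecker products of spin characters}
\author{Claude}
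\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge4$ we classify the multiplicity-free Kronecker products of two irreducible characters of a double cover of $S_n$ in which at least one factor is a spin character. This completes the classification of all multiplicity-free Kronecker products for these groups. The main tool is a local form of Dvir's recursion for spin characters.
\end{abstract}
\maketitle

\section{Introduction}
The irreducible characters of a double cover $\tS_n$ of the symmetric group are of two kinds. The ordinary characters of $S_n$ are described by Schur functions, and the spin characters by Schur $Q$-functions. No combinatorial rule is known for the Kronecker product of two arbitrary characters of either kind, so it is natural to ask which products have the simplest decompositions.

For ordinary characters, Stembridge \cite{St01} found the multiplicity-free outer products. Gutschwager \cite{Gu} and Thomas and Yong \cite{TY} found the multiplicity-free skew characters. Building on this, Bessenrodt and Bowman \cite{BB} classified the multiplicity-free Kronecker products, as conjectured by Bessenrodt in 1999. The first two steps have spin analogues, due to Bessenrodt \cite{Be02} and Schure \cite{Sch}. As for Kronecker products, Bessenrodt and Kleshchev \cite{BK01} determined the homogeneous products of two spin characters. Bessenrodt \cite{Be01} determined the irreducible \emph{mixed} products, that is, products of a spin character and an ordinary one. Products with a basic spin character are given by a formula of Stembridge \cite{St89}, and their multiplicities were studied by Shaw and van Willigenburg \cite{SvW}. To our knowledge, the spin analogue of the theorem of Bessenrodt and Bowman has remained open.

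We prove this analogue here, for both kinds of products and all $n\ge4$. For $n\ge7$ the answer is short. A multiplicity-free product of two spin characters always has a basic factor. Up to the sign character, a multiplicity-free mixed product without a linear or basic factor either involves $[n-1,1]$, or is the product of a staircase spin character with $[n-2,2]$ or $[n-2,1^2]$. Theorem~\ref{main} gives the complete lists. No computer calculations are used.

The recursion of Dvir \cite{Dv} and Clausen and Meier \cite{CM} describes the constituents of an ordinary Kronecker product with the longest first row; see \cite{BK01} for related results on spin products. The idea of also examining the constituents whose first row is one box shorter comes from \cite{BK99} and is used throughout \cite{BB}. In a mixed product many pairs of subdiagrams contribute to these constituents, and there is no easy way to list them all. Our main new tool, Proposition~\ref{local}, allows us to work with any chosen set of pairs and to ignore the others.

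Section~2 fixes notation and collects the facts on $Q$-functions that we need. Section~3 contains the local recursion and its first consequences. In Section~4 we rule out all products that are not on our lists, then check the remaining ones, and arrive at Theorem~\ref{main}. The main theorem of \cite{Sch} enters in the case of a basic spin factor.

\section{Preliminaries}
For background we refer to \cite{HH}, \cite[III.8]{Mac} and \cite{St89}.

\subsection{Partitions and diagrams}
Let $DP_n$ be the set of partitions of $n$ into distinct parts. Such partitions, usually called $\la,\mu,\al,\ga,\ka,\rho,\sigma$, are identified with their shifted diagrams. The partitions $\nu,\be,\pi$ that label ordinary characters are identified with their unshifted diagrams, and $\nu'$ is the conjugate of $\nu$. We put $\hat\la=(\la_2,\la_3,\dots)$, and $\la+e_i$ is $\la$ with a box added in row $i$.

A \textbf{corner} is a removable box. The symbols $\la^-$ and $\la^+$ stand for partitions obtained by removing or adding one box. A corner of a shifted diagram is \textbf{diagonal} if it forms a row of length~$1$, and \textbf{off-diagonal} otherwise. The \textbf{staircases} $\de_k=(k,k-1,\dots,1)$ are the only nonempty shifted diagrams without an off-diagonal corner. We call $\la\in DP_n$ \textbf{basic} if $\la=(n)$, and \textbf{even} or \textbf{odd} according to the parity of $n-\ell(\la)$. If all parts of $\al$ are parts of $\la$, then $\la\setminus\al$ consists of the remaining parts.

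A \textbf{line} is a connected skew diagram contained in one row or one column. A \textbf{near-rectangle} is a partition $((b+d)^a,d^c)$ with $a,b,c,d\ge1$ and $1\in\{a,b,c,d\}$.

\subsection{Schur $Q$-functions}
Let $\Gamma=\mathbb R[p_1,p_3,\dots]$. We use the orthonormal basis
\[X_\la=2^{-\ell(\la)/2}Q_\la=2^{\ell(\la)/2}P_\la .\]
Inequalities in $\Gamma$ refer to the coefficients in this basis, and $\|f\|$ is the largest coefficient of $f\ge0$. Define $X_{\la/\al}$ by $X_\la(x,y)=\sum_\al X_\al(x)X_{\la/\al}(y)$. In terms of the shifted Littlewood--Richardson coefficients,
\begin{equation}\label{skew}
X_{\la/\al}=2^{(\ell(\al)-\ell(\la))/2}Q_{\la/\al}=\sum_\ga 2^{(\ell(\al)+\ell(\ga)-\ell(\la))/2}f^\la_{\al\ga}X_\ga ,
\end{equation}
where only $\ga$ with $\ell(\ga)\ge\ell(\la)-\ell(\al)$ occur. The function $X_{\la/\al}$ is multiplicative over connected components. A line of $r$ boxes off the main diagonal gives $Q_r=\rt X_r$. Hence
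\begin{equation}\label{grow}
\|X_jf\|\ge\rt\|f\|\quad\text{for $j\ge1$ and homogeneous $f\ge0$ of positive degree.}
\end{equation}

Let $\partial$ be the adjoint of multiplication by $X_1=\rt p_1$, so that $\partial X_1-X_1\partial=1$. Put $w(\al,\al^-)=\sqrt2$ if the removed corner is off-diagonal, and $w(\al,\al^-)=1$ otherwise. Then
\begin{equation}\label{branch}
\partial X_{\la/\al}=\sum_{\al^+}w(\al^+,\al)X_{\la/\al^+}=\sum_{\la^-}w(\la,\la^-)X_{\la^-/\al}.
\end{equation}
For $\rho\ne\emptyset$ the Pieri rule gives
\begin{equation}\label{pieri}
X_{(q,\rho)/(q-1)}=\rt X_1X_\rho-Z,\qquad Z=\begin{cases}X_{\rho+e_1}&\text{if }q=\rho_1+1,\\0&\text{otherwise.}\end{cases}
\end{equation}
We also use $X_{\de_k/\al}=X_{\de_k\setminus\al}$; see \cite{Sch}. Part (b) of the next lemma is essentially contained in Salmasian's work \cite{Sa}.

\begin{Lem}\label{small}
\textup{(a)} If $\al\subsetneq\la$ and $\ell(\al)=\ell(\la)$, then $\|X_{\la/\al}\|\ge\sqrt2$, with equality only if $\la/\al$ is a line.

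\textup{(b)} If $\|X_{\la/\al}\|=1$, then $\la/\al$ is connected, all parts of $\al$ are parts of $\la$, and $X_{\la/\al}=X_{\la\setminus\al}$. If moreover $\al_i<\la_i$ for some $i\le\ell(\al)$, then $(\la_i,\la_{i+1},\dots)$ is a staircase, so that $\al_j<\la_j$ for $i\le j\le\ell(\la)$.
\end{Lem}
\begin{proof}
(a) The inequality follows from \eqref{skew}. Equality forces $Q_{\la/\al}=Q_r$. Then $\la/\al$ has only one standard tableau and is a line.

(b) Connectedness follows from \eqref{grow}. In $\mathbb Z[Q_1,Q_2,\dots]$ we have $Q_r^2\equiv0$ and, by the Pfaffian formula, $Q_\la\equiv\prod_iQ_{\la_i}$ modulo $2$. If $X_\ga$ has coefficient $1$ in $X_{\la/\al}$, then $Q_\la$ has coefficient $1$ in $Q_\al Q_\ga$. Thus $\la$ is the disjoint union of $\al$ and $\ga$.

For the last claim we delete the top rows in which $\al$ and $\la$ agree, assume $0<\al_1<\la_1$, and use induction on $|\la|$. Since $\|\partial X_{\la\setminus\al}\|\le\sqrt2$, equation \eqref{branch} gives $\|X_{\la/(\al+e_1)}\|=1$. Repeating this, we see that $\al_1,\al_1+1,\dots,\la_1$ are all parts of $\la$, so row $1$ has no corner. Suppose that $\la^-$ arises by removing an off-diagonal corner. Then $\al\subseteq\la^-$, because $\al_j\le\la_{j+1}$, and $\|X_{\la^-/\al}\|=1$ by \eqref{branch}. By induction $\la^-$ is a staircase. But a box can be added to a staircase only in row~$1$.
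\end{proof}

\subsection{Spin characters and Kronecker products}
An even $\la\in DP_n$ labels one irreducible spin character of $\tS_n$, and an odd $\la$ labels two, which differ by the sign character. We write $\spin\la$ for either of them. Neither this choice nor the choice of the double cover affects whether a product is multiplicity-free. Put $\ep_\la=1$ for even $\la$ and $\ep_\la=\sqrt2$ for odd $\la$.

For a spin module with character $\theta$ let $\ch=\sum_\rho2^{\ell(\rho)/2}z_\rho^{-1}\theta(\rho)p_\rho$, summed over the cycle types with odd parts. Schur's formula says that $\ch\spin\la=X_\la/\ep_\la$. In the same way, a spin module of the preimage of $S_m\times S_{n-m}$ has a characteristic in $\Gamma\otimes\Gamma$ with nonnegative coefficients. Restriction corresponds to the coproduct, and induction to the product.

An ordinary character $\chi$ acts on the degree $n$ part of $\Gamma$ by $p_\rho*\chi=\chi(\rho)p_\rho$. Put
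\[K(\la,\mu,\nu)=\langle X_\la*[\nu],X_\mu\rangle=K(\mu,\la,\nu)=K(\la,\mu,\nu')\ge0 .\]
On the remaining classes $\spin\la$ vanishes, except on the cycle type $\la$ when $\la$ is odd. Schur's values on that type give the following rule.
\begin{equation}\label{mult}
\parbox{0.85\textwidth}{The multiplicity of $\spin\mu$ in $\spin\la[\nu]$, and that of $[\nu]$ in $\spin\la\spin\mu$, is $K(\la,\mu,\nu)/\ep_\la\ep_\mu$, unless $\la=\mu$ is odd. In that case the two choices of $\spin\mu$ give the multiplicities $\frac12\bigl(K(\la,\la,\nu)\pm[\nu](\la)\bigr)$.}
\end{equation}

Write $\res$ and $\uparrow$ for restriction and induction by one step. Then
\begin{equation}\label{indres}
(X_1f)*\chi=X_1(f*\chi\res),\qquad f*(\psi{\uparrow})=X_1\bigl((\partial f)*\psi\bigr).
\end{equation}
In particular $f*[n-1,1]=X_1\partial f-f$, and a skew character whose diagram is a line together with an isolated box acts as $X_1\partial$. More generally, identifying characters with symmetric functions, for $\pi\vdash d$ we have
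\begin{equation}\label{young}
\langle X_\la*(h_{n-d}s_\pi),X_\mu\rangle=\sum_{|\ka|=n-d}\langle X_{\la/\ka}*[\pi],X_{\mu/\ka}\rangle .
\end{equation}
The trivial and the sign character of $S_k$ act in the same way. Hence, for $2\le k\le n/2$,
\begin{equation}\label{hook}
f*[n-k,1^k]=f*[n-k,k]+f*[n-k+2,1^{k-2}].
\end{equation}

\begin{Lem}\label{div}
$K(\la,\mu,\nu)$ is an integer multiple of $2^{|\ell(\la)-\ell(\mu)|/2}$.
\end{Lem}
\begin{proof}
The $Q_\la$ form a $\mathbb Z$-basis of $\mathbb Z[Q_1,Q_2,\dots]$. This ring is stable under $*[\nu]$, because $(Q_{r_1}\cdots Q_{r_j})*[\nu]$ is a sum of products of functions $Q_{r_i}*[\pi]=\det(Q_{\pi_a-a+b})$. Thus $2^{(\ell(\la)-\ell(\mu))/2}K(\la,\mu,\nu)$ is an integer, and we may interchange $\la$ and $\mu$.
\end{proof}

So nonzero coefficients are at least $1$, and $\|f*\chi\|\ge\|f\|$ for $f\ge0$ and every nonzero character $\chi$.

\subsection{The Schur expansion of $P$-functions}
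Write $P_\al=\sum_\be g_{\al\be}s_\be$. We call $\al$ and $\be$ \textbf{partners} if $g_{\al\be}>0$. We have $g_{\al\be}=g_{\al\be'}$, and $P_m$ is the sum of the $s_\be$ over all hooks $\be$. For $|\al|=|\be|=m$, Stembridge's formula \cite[Theorem 9.3]{St89} reads
\[C(\al,\be):=K(\al,(m),\be)=2^{(\ell(\al)-1)/2}g_{\al\be}.\]
Multiplying by $p_1$ and differentiating by $p_1$ give, for $|\ka|=|\pi|=m-1$,
\begin{equation}\label{gbranch}
\sum_{\be^-}g_{\ka\be^-}=\sum_{\ka^+}g_{\ka^+\be},\qquad \sum_{\al^-}w(\al,\al^-)^2g_{\al^-\pi}=\sum_{\pi^+}g_{\al\pi^+}.
\end{equation}
So if $\al$ and $\be$ are partners, then every $\al^-$ has a partner $\be^-$, every $\be^-$ has a partner $\al^-$, and every $\be^+$ has a partner $\al^+$. Since $P_{\de_j}=s_{\de_j}$, it follows that $\be$ has a partner of length at least $j$ if and only if $\be\supseteq\de_j$. The Durfee size of $\be$ is at most the length of any partner. Comparing the highest powers of one variable gives
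\begin{equation}\label{first}
g_{(a,\ga),(a,\pi)}=g_{\ga\pi}.
\end{equation}

Below, a condition in brackets stands for $1$ if it holds and for $0$ otherwise.

\begin{Lem}\label{g}
Let $\al=(a,b,c)$ with $a>b>c\ge0$, and let $|\be|=|\al|$.
\begin{enumerate}
\item[(a)] If $\be=(x,y,1^t)$ with $y\ge1$, then
\[g_{\al\be}=[\,b<x\le a,\ c<y\le b\,]+[\,b\le x<a,\ c+1<y\le b+1\,].\]
In particular, the two-row partners of $(a,b)$ are $(a,b)$ and, if $a\ge b+2$, also $(a-1,b+1)$.
\item[(b)] Put $d_1=a-b$ and $d_2=b-c$. The partners of $\al$ with at most three rows are the following $\al+\om_i$:
\[\begin{array}{ll@{\qquad}ll}
\om_0=(0,0,0)&\text{always},&\om_4=(-2,1,1)&\text{if }d_1\ge3,\\
\om_1=(-1,1,0)&\text{if }d_1\ge2,&\om_5=(-1,-1,2)&\text{if }d_2\ge3,\\
\om_2=(0,-1,1)&\text{if }d_2\ge2,&\om_6=(-2,0,2)&\text{if }d_1,d_2\ge2,\\
\om_3=(-1,0,1)&\text{if }d_1\ge2\text{ or }d_2\ge2.
\end{array}\]
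\item[(c)] Let $c=0$, let $\be$ have Durfee size $2$, and put $u=\be_1-\be_2$, $v=\be'_1-\be'_2$. Then $g_{\al\be}>0$ if and only if $|u-v|\le a-b\le u+v+2$. The value is $2$ if both inequalities are strict, and $1$ otherwise.
\item[(d)] Let $c\ge1$ and $\theta=\al-\de_3$. Let $\be$ have Durfee size $j$, and put $A=(\be_i-j)_{i\le j}$, $B=(\be'_i-j)_{i\le j}$. Then $g_{\al\be}=\langle s_\theta,s_{A/(1)}s_{B/(1)}\rangle$ if $j=2$, and $g_{\al\be}=\langle s_\theta,s_{(2,1)}s_As_B\rangle$ if $j=3$ (Hall scalar product).
\end{enumerate}
\end{Lem}
\begin{proof}
In $N$ variables, $P_\al=s_{\al-\de_{N-1}}\prod_{i<j}(z_i+z_j)$ if $\ell(\al)\in\{N-1,N\}$. With $N=3$, the Littlewood--Richardson rule gives (b).

For hook Schur functions we have $P_\al(x,y)=\sum_\be g_{\al\be}s_\be(x|y)$ and, dually, $s_\be(x|x)=\sum_\al g_{\al\be}Q_\al(x)$. Suppose that there are $k$ variables $x$ and $l$ variables $y$, and that $\be_k\ge l\ge\be_{k+1}$. By \cite{BR}, $s_\be(x|y)=s_A(x)s_B(y)\prod(x_i+y_j)$, where $A=(\be_i-l)_{i\le k}$ and $B=(\be'_j-k)_{j\le l}$. The first identity with $(k,l)=(2,1)$ gives (a), and with $(k,l)=(2,2)$ it gives (d) for $j=2$. The second identity in three variables gives (d) for $j=3$. In two variables it shows that $g_{\al\be}$ is the multiplicity of $V_{a-b-1}$ in $V_1\otimes V_u\otimes V_v$, where $V_i$ is the $SL_2$-module of dimension $i+1$. This is (c).
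\end{proof}

\section{Relations between the coefficients $K(\la,\mu,\nu)$}
Fix $\la\in DP_n$ and $\nu\vdash n$.

\begin{Def}
A \textbf{pair} of size $m$ is $(\al,\be)$ with $\al\subseteq\la$ and $\be\subseteq\nu$ partners of size $m$. Its \textbf{length} is $\ell(\al)$. A pair $(\al^+,\be^+)$ \textbf{covers} $(\al,\be)$, and a pair that is not covered by any pair is \textbf{maximal}. Put
\[T(\al,\be)=C(\al,\be)\,X_{\la/\al}*[\nu/\be],\qquad L_m=\sum_\ga K(\la,(m,\ga),\nu)X_\ga .\]
\end{Def}

Clearly $\|L_m\|\le\|X_\la*[\nu]\|$. Taking the coproduct of $X_\la*[\nu]$ gives
\begin{equation}\label{exact}
\sum_\mu K(\la,\mu,\nu)X_{\mu/(m)}=\sum_{\text{pairs of size }m}T(\al,\be).
\end{equation}

\begin{Prop}\label{local}
Let $\Sigma$ be any set of pairs of size $m\ge2$, and let $\Sigma^+$ be the set of pairs that cover a member of $\Sigma$. Then
\[L_m\ \ge\ \sum_{\Sigma}T(\al,\be)-\rt X_1\sum_{\Sigma^+}T(\al,\be).\]
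\end{Prop}
\begin{proof}
We may assume $m<n$. All modules are taken to be unitary. Let $H$ be the preimage of $S_m\times S_{n-m}$ in $\tS_n$. For a spin module $U$, let $U^{(m)}$ be the sum of its basic spin $\tS_m$-submodules. This is an $H$-module containing $U^{(m+1)}$.

\emph{Claim. If $V$ is irreducible with label $\mu$ and $\mu_1>m$, then every $H$-submodule $F\subseteq V^{(m)}$ orthogonal to $V^{(m+1)}$ is zero.}

We use Young's orthogonal form for spin modules \cite{Na}, \cite{VS}. Let $[i,k]$ be the usual lifts of the transpositions and $x_k=\sum_{i<k}[i,k]$. Then $V$ is an orthogonal sum of spaces $V_t$, indexed by the standard shifted tableaux $t$ of shape $\mu$. Up to a fixed sign, $x_k^2$ acts on $V_t$ as $c(c+1)/2$, where $c$ is the content of the box of $k$. If the tableau $t'$ obtained by interchanging $k$ and $k+1$ is standard, then $[k,k+1]$ followed by the projection onto $V_{t'}$ is injective on $V_t$.

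The space $F$ lies in the sum of those $V_t$ in which $1,\dots,m$ are in the first row and $m+1$ is in the box $(2,2)$. So the normal operator $x_{m+1}$ vanishes on $F$. Conjugating by $H$, we see that $\sum_{i\le m}[i,k]$ vanishes on $F$ for every $k>m$. Hence each $x_k$ acts on $F$ as an element of $\mathbb CH$, and $F$ is the sum of the spaces $F\cap V_t$. All standard tableaux with $1,\dots,m$ in the first row are connected by interchanges of $k$ and $k+1$ with $k>m$. So if $F\ne0$, then $F\cap V_t\ne0$ for all of them. One of them has $m+1$ in the first row, a contradiction. This proves the claim.

Now let $U=V\otimes W$ afford $\spin\la[\nu]$. Let $V_\al$ and $W_\be$ be the components of types $\al$ and $\be$ for $\tS_m$, and put $N(\al,\be)=(V_\al\otimes W_\be)^{(m)}$. These $H$-modules form an orthogonal decomposition of $U^{(m)}$, and $\ep_\la\ch N(\al,\be)=X_m\otimes T(\al,\be)$. Let $N$ be the sum of the $N(\al,\be)$ over $\Sigma$, and let $N^+\subseteq U^{(m+1)}$ be the corresponding sum over $\Sigma^+$.

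Let $F$ be the space of vectors in $N$ orthogonal to $\mathbb CH\cdot N^+$. The $H$-module $N/F$ is a quotient of $\mathbb CH\cdot N^+$, and hence of the module induced from $N^+$. Since $X_{(m+1)/(m)}=\rt X_1$, we obtain
\[\ep_\la\ch F\ \ge\ X_m\otimes\Bigl(\sum_\Sigma T-\rt X_1\sum_{\Sigma^+}T\Bigr).\]
By the branching rules, a summand of $U^{(m+1)}$ belonging to a pair outside $\Sigma^+$ lies in the sum of the $N(\al,\be)$ with $(\al,\be)\notin\Sigma$. Therefore $F$ is orthogonal to all of $\mathbb CH\cdot U^{(m+1)}$. By the claim, $F$ projects to zero in every irreducible summand of $U$ with $\mu_1>m$. Summands with $\mu_1<m$ do not contribute to $U^{(m)}$. As $X_{(m,\ga)/(m)}=X_\ga$, it follows that $\ep_\la\ch F\le X_m\otimes L_m$.
\end{proof}

\begin{Co}\label{max}
\textup{(a)} $L_m$ is at least the sum of $T(\al,\be)$ over the maximal pairs of size $m\ge2$.

\textup{(b)} If $\ell(\la)\ge j$ and $\nu\supseteq\de_j$, then $\|X_\la*[\nu]\|\ge2^{(j-1)/2}$.

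\textup{(c)} If $f\ge0$ and $\chi$ is a character of degree at least $2$, then $\|f*\chi\|\ge\rt\|f\|$.
\end{Co}
\begin{proof}
In (a) we have $\Sigma^+=\emptyset$. For (b), enlarge $(\de_j,\de_j)$ to a maximal pair. In (c), two linear constituents of $\chi$ give a factor $2$. For a nonlinear constituent $[\pi]$ we have $\|X_\ga*[\pi]\|\ge\sqrt2$. This holds by (b) if $\ga$ is not basic. If $\ga$ is basic, it holds because $\pi$ has a partner of length at least $2$.
\end{proof}

For $|\al|=|\be|=m\ge3$ put $E(\al,\be)=K(\al,(m-1,1),\be)$. Let $N(\al,\be)$ denote from now on the sum of the $g_{\al^-\be^-}$ with $\ell(\al^-)=\ell(\al)$, and $N'(\al,\be)$ the sum of those with $\ell(\al^-)<\ell(\al)$. Equation \eqref{exact} in size $m-1$ gives
\begin{equation}\label{E}
E(\al,\be)=\sum_{\al^-,\be^-}w(\al,\al^-)C(\al^-,\be^-)-\rt C(\al,\be)=2^{\ell(\al)/2}\bigl(N+\tfrac12N'-g_{\al\be}\bigr).
\end{equation}

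\begin{Lem}\label{E2}
Let $\ell(\ga)=2$ and $g_{\ga\pi}=1$. Then $E(\ga,\pi)\ge2$, unless $\pi=(2,1)$ or $\pi=(2,2)$. If $\ga_2=1$ and $\pi$ is neither a hook nor $(2,2)$, then $E(\ga,\pi)\ge3$.
\end{Lem}
\begin{proof}
Let $\ga_2\ge2$. Either $\pi$ has at least two corners, or $\pi$ is $(y,y)$ up to conjugation and $\ga=(y+1,y-1)$ has two corners. In both cases $N\ge2$. Let $\ga_2=1$ and $|\ga|\ge4$. If $\pi$ is a hook, then $N\ge1$ and $N'=2$. Otherwise $\pi=(x,2,1^t)$ by Lemma~\ref{g}(c), so $N'=1$, and $N\ge2$ unless $\pi=(2,2)$.
\end{proof}

\begin{Lem}\label{stair}
Let $\de=\de_k$ with $k\ge3$, and put
\[\mu^1=(k+1,k-1,\dots,3,2),\quad \mu^2=(k+2,k-1,\dots,3,1),\quad \mu^3=(k+1,k,k-2,\dots,3,1).\]
Thus $\mu^1=(4,2)$ and $\mu^2=(5,1)$ for $k=3$; in this case $\mu^3$ is omitted.
\begin{enumerate}
\item[(a)] $X_\de*[n-1,1]=\rt X_{\mu^1}$ and $X_\de*[n-2,2]=\rt(X_{\mu^1}+X_{\mu^2}+X_{\mu^3})$.
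\item[(b)] $K(\de,\mu^1,(n-3,2,1))$ is $2\sqrt2$ for $k=3$ and $3\sqrt2$ for $k\ge4$.
\item[(c)] $K(\de,\de,(n-5,3,1,1))$ is $2$ for $k=4$ and $3$ for $k\ge5$.
\end{enumerate}
\end{Lem}
\begin{proof}
By \eqref{young}, $X_\de*(h_{n-d}s_\pi)=\sum_{\ga}X_{\de\setminus\ga}\,(X_\ga*[\pi])$, summed over the $\ga\in DP_d$ with $\ga_1\le k$. Also $s_{(n-d,\pi)}=\sum_j(-1)^jh_{n-d+j}s_{\pi/(1^j)}$. Part (a) now follows from the Pieri rule.

For (b) we have $X_3*[2,1]=X_3+\rt X_{(2,1)}$ and $X_{(2,1)}*[2,1]=\rt X_3$. Further, $X_{\mu^1/(\de\setminus(2,1))}=2X_3+\rt X_{(2,1)}$. The function $X_{\mu^1/(\de\setminus(3))}$ is $\rt X_3+2X_{(2,1)}$ for $k=3$ and $2\rt X_3+2X_{(2,1)}$ for $k\ge4$. So the term $j=0$ is $5\sqrt2$ or $6\sqrt2$, respectively. The terms $j=1,2$ are $-4\sqrt2$ and $\sqrt2$.

For (c) with $k\ge5$, the $j$th term is, up to sign, the trace of $*[(3,1,1)/(1^j)]$. This trace is the sum of the character values over the cycle types with odd parts. We get $7-6+3-1=3$. For $k=4$ the summand $K((5),(5),(3,1,1))=1$ is missing.
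\end{proof}

\section{Multiplicity-free Kronecker products}

\subsection{Mixed products}
In this subsection $\la\in DP_n$ is not basic and $[\nu]$ is not linear. We conjugate $\nu$ whenever this is convenient.

\begin{Def}
We call $(\la,\nu)$ \textbf{tame} if $\|X_\la*[\nu]\|\le\rt\ep_\la$.
\end{Def}

By \eqref{mult}, a multiplicity-free product is tame. So a coefficient larger than $2$ always excludes a product, and a coefficient $2$ excludes it if $\la$ is even. If $(\la,\nu)$ is not tame, then $\|X_\la*[\nu]\|\ge2$ by Lemma~\ref{div}.

\begin{Lem}\label{natural}
$(\la,(n-1,1))$ is tame if and only if $\la$ is a staircase, or $\la$ is odd and has exactly one off-diagonal corner. In the second case $\|X_\la*[n-1,1]\|=2$.
\end{Lem}
\begin{proof}
Let $\la$ have $c$ off-diagonal and $e$ diagonal corners. In $X_1\partial X_\la-X_\la$ the coefficient of $X_\la$ is $2c+e-1$. The other nonzero coefficients are $w(\la,\ka)w(\mu,\ka)\le2$, where $\ka=\la\cap\mu$. If $c\ge2$, the first coefficient is at least $3$. If $c=e=1$, it is $2$. If $c=1$ and $e=0$, moving the corner to the first row gives a coefficient $2$. If $c=0$, the only coefficient is $\sqrt2$.
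\end{proof}

We will list all possible tame products in Proposition~\ref{list}, by induction on $n$.

\begin{Hyp}\label{hyp}
Proposition~\ref{list} holds in all degrees smaller than $n$. In particular, if $\sigma$ is neither basic nor a staircase, $|\sigma|<n$ and $|\sigma|\ne4$, then $\|X_\sigma*[\pi]\|\ge2$ for every nonlinear $[\pi]$.
\end{Hyp}

The second sentence follows from the list, Lemma~\ref{natural} and Lemma~\ref{E2}.

\begin{Lem}\label{two}
Let $\la=(p,q)$. Suppose that $\nu=(s,k)$ with $k\ge2$, or that $\nu\supseteq\de_3$. If $(\la,\nu)$ is tame, then it is $((3,1),(2,2))$ or $((3,2),(3,2))$.
\end{Lem}
\begin{proof}
Choose a pair $(\al,\be)$ of length $2$ of largest size $m$. Write $\al=(a,b)$, $r=n-m$ and $N=N(\al,\be)$. If $r=0$, tameness gives $g_{\la\nu}=1$, and for $q\ge2$ equation \eqref{E} gives $E(\la,\nu)=2N-2$.

Let $r>0$. Then $\|T(\al,\be)\|\ge2$. By Lemma~\ref{small} and Corollary~\ref{max}, $\la$ and $n$ are odd, $g_{\al\be}=1$, both $\la/\al$ and $\nu/\be$ are lines, and $T(\al,\be)=2X_r$. Moreover, there is no other pair of length $2$ and size $m$. Let $\Sigma$ consist of the pairs $(\al^-,\be^-)$ of length $2$, so that $\Sigma^+=\{(\al,\be)\}$. We have $X_{\la/\al^-}\ge\rt X_{r+1}$. The character $[\nu/\be^-]$ contains a hook, and two hooks if its diagram is disconnected. Let $N^*$ be defined like $N$, but with the terms for disconnected $\nu/\be^-$ counted twice. By Proposition~\ref{local}, the coefficient of $X_{r+1}$ in $L_{m-1}$ is at least $2N^*-4$. Thus $N^*\le3$.

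\emph{Case 1: $\nu=(s,k)$.} If $k<q$, then $\al=\be=(p,k)$. The pairs
\[((p,k-1),(p,k-1)),\qquad((p,k-1),(p-1,k)),\qquad((p-1,k),(p-1,k))\]
give $N^*\ge4$, since the first counts twice.

If $k\ge q+2$, then $\al=(s+1,q)$ and $\be=(s,q+1)$, and $s>k$ because $n$ is odd. The pairs
\[((s,q),(s-1,q+1)),\qquad((s,q),(s,q)),\qquad((s+1,q-1),(s,q))\]
give $N^*\ge4$ for $q\ge2$, since again the first counts twice. For $q=1$ we add the third pair to $\Sigma$. It is covered only by $(\al,\be)$ and contributes $\rt X_1X_r\ge2X_{r+1}$, so the same contradiction results.

If $k\in\{q,q+1\}$, then $r=0$. For $q=1$, Lemma~\ref{E2} leaves only $n=4$. For $q\ge2$ we find $N=3$, with two exceptions in which $N=2$. The first is $\la=(q+2,q)$, $\nu=(q+1,q+1)$; here $\la$ is even and $E(\la,\nu)=2$. The second is $\la=\nu=(q+1,q)$. For $q\ge3$, equation \eqref{exact} in size $n-2$ reads
\[\rt C(\la,\nu)+2E(\la,\nu)+K(\la,(n-2,2),\nu)=10 .\]
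Hence $K(\la,(n-2,2),\nu)=4$, and only $q=2$ remains.

\emph{Case 2: $\nu\supseteq\de_3$.} We first show that $\be\supseteq\de_3$. If not, then $r>0$ and there is some $\al^+\subseteq\la$; the difference of its parts is $a-b\pm1$. If $\be=(x,1^t)$, then $|x-1-t|<a-b<x-1+t$ by Lemma~\ref{g}(a), and we put $\be^+=(x,2,1^{t-1})$. If $\be=(x,y)$ with $y\ge2$, then $a-b\in\{x-y,x-y+2\}$, and we put $\be^+=(x,y,1)$. In both cases $(\al^+,\be^+)$ is a pair by Lemma~\ref{g}(c), a contradiction.

So $\be\supseteq\de_3$, and $\be$ has Durfee size $2$. Suppose that $\be$ has at least three corners. Each $\be^-$ has a partner $\al^-$ of length $2$. This is clear for $b\ge2$. For $b=1$ we have $\be=(x,2,1^t)$, and $(m-2,1)$ is a partner of all three $\be^-$. Thus $N\ge3$, which excludes $r=0$ by \eqref{E}. A line is adjacent to at most two corners of $\be$, so for $r>0$ we have $N^*\ge4$.

If $\be$ has two corners, then up to conjugation it is $(y,y,2^t)$ or $(y,y,1^t)$ with $y\ge3$ and $t\ge1$, and $b\ge2$. We apply Lemma~\ref{g}(c). In the first case $a-b=2$, and the two $\be^-$ have $(u,v)=(1,0)$ and $(0,1)$. So $N=4$. In the second case $a-b\in\{t,t+2\}$, and the two $\be^-$ have $(u,v)=(1,t)$ and $(0,t-1)$. So $N\ge4$, unless $a-b=t=1$, when $N=3$. In this last case $r>0$. But then $\al^+=(y+2,y)$ lies in $\la$ and is a partner of every $\be^+$, contradicting maximality.
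\end{proof}

\begin{Ex}
For $\la=\nu=(4,3)$ we have $C(\la,\nu)=\sqrt2$ and $E(\la,\nu)=2$, so the constituents with first row at least $6$ show no multiplicities. But each character $\spin{5,2}$ occurs twice in $\spin{4,3}[4,3]$.
\end{Ex}

\begin{Lem}\label{tworow}
Let $\ell(\la)\ge3$ and $\nu=(s,k)$ with $k\ge2$. If $(\la,\nu)$ is tame, then either $\la$ is a staircase and $k=2$, or $(\la,\nu)=(\de_3,(3,3))$.
\end{Lem}
\begin{proof}
Write $\la=(p,q,\rho)$ and $R=|\rho|$. Every pair has length at most $2$. The pairs of length $2$ are given by Lemma~\ref{g}(a) and have $C=\sqrt2$.

\emph{Case 1: $k\le q$.} Let $\Sigma$ consist of $((p,k-1),(p,k-1))$, $((p,k-1),(p-1,k))$ and, if $p\ge q+2$, also $((p-1,k),(p-1,k))$. These are covered only by $((p,k),(p,k))$. Put $Y=X_{\hat\la/(k-1)}$. The first two pairs contribute $\rt X_1\partial Y$ and $\rt Y$. By \eqref{branch} and Proposition~\ref{local},
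\[L_{p+k-1}\ge\rt Y+[k\ge3]\,\rt X_1X_{\hat\la/(k-1,1)}+[p\ge q+2]\,2X_1X_{\hat\la/(k)} .\]
The first two summands have a common constituent if $k\ge3$. The third has norm at least $2\sqrt2$ if it is present. Hence $k=2$ and $p=q+1$.

If $\la$ is not a staircase, it has an off-diagonal corner in a row $i\ge2$. Move this corner to the first row to obtain $\mu$. By \eqref{young},
\[K(\la,\mu,(n-2,2))=\sum_\ka\langle X_{\la/\ka},X_{\mu/\ka}\rangle-2,\]
where $\ka$ arises by removing a corner of $\la\cap\mu$. There are corners in row $i-1$ and in the last row. They contribute at least $4$ and $2$ if $i\ge3$, and at least $2$ and $4$ if $i=2$. So this coefficient is at least $4$.

\emph{Case 2: $k>q$ and $s\le p-2$.} The pair $((s+1,q),(s,q+1))$ is maximal and has $T=2X_{p-s-1}X_\rho$. This has norm at least $2\sqrt2$.

In the remaining cases $k>q$ and $s\ge p-1$. We use pairs of size $p+q-1$; every pair covering one of them has $\al=(p,q)$. Put
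\[L=L_{p+q-1},\qquad y=k-p,\qquad\chi_j=[R+1-j,j],\qquad Y=X_{(q,\rho)/(q-1)},\]
and let $Z$ be as in \eqref{pieri}. The functions $X_{R+1}*\chi_j$ and $X_{R+1}*\chi_{j+1}$ both contain $X_{(R+1-j,j)}$, so
\begin{equation}\label{adj}
\|X_{R+1}*(\chi_j+\chi_{j+1})\|\ge2 .
\end{equation}

\emph{Case 3: $p\ge q+2$.} Let $\Sigma$ contain all pairs of size $p+q-1$. By \eqref{indres}, the term $T((p-1,q),(p-1,q))$ equals $\rt X_1\sum_{\Sigma^+}T$. So $L$ is at least the sum of the other terms. If $p\ge q+3$, one of them is
\[T((p-1,q),(p-2,q+1))=2X_1\bigl(X_\rho*[\nu/(p-2,q+1)]\res\bigr),\]
which has norm at least $2\sqrt2$. Hence $p=q+2$. Then $s\ge p$, and
\[L\ge\rt Y*\bigl([\nu/(p,q-1)]+[\nu/(p-1,q)]\bigr).\]
If $s>k$, both skew characters contain $\chi_{y+1}$. If $s=k$, their sum is $\chi_y+\chi_{y+1}$, and $R+1=2y+3$. Now $Y\ge X_{\rho+e_1}$, and $\rho+e_1$ is not a staircase, so \eqref{adj} or Hypothesis~\ref{hyp} applies. In each case $\|L\|\ge2\sqrt2$.

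\emph{Case 4: $p=q+1$.} Here $y\ge0$. Let $\Sigma$ consist of $((p,q-1),(p,q-1))$ and $((p,q-1),(q,q))$. We have $[\nu/(q,q)]=\chi_{y+1}$, and this restricts to $[\nu/(p,q)]$. By \eqref{indres} and \eqref{pieri}, the subtracted term is $\rt(Y+Z)*\chi_{y+1}$. Therefore
\[L\ge\rt\Bigl(Y*\sum_{j=y}^{y+\min(s-k,2)}\chi_j\;-\;Z*\chi_{y+1}\Bigr).\]

Let $s>k$. If $\la$ is not a staircase, then $Y-Z\ge0$ has norm at least $\sqrt2$, and $L\ge\rt(Y-Z)*(\chi_y+\chi_{y+1})$ has norm at least $2\sqrt2$. If $\la=\de_p$, then $p\ge4$ and $Y=Z=X_{\rho+e_1}$. Thus $L\ge\rt Y*\chi_y$ for $y\ge1$, and $L\ge\rt Y*\chi_2$ for $y=0$. For $p\ge5$, Hypothesis~\ref{hyp} gives $\|L\|\ge2\sqrt2$. For $p=4$ we have $\|L\|\ge2$, and $\la$ is even.

Let $s=k$, so that $R=2y+1$. If $Z=0$, then $\|Y\|\ge2$ and $\|L\|\ge2\sqrt2$. So $q=\rho_1+1$. If $y=0$, we obtain $(\de_3,(3,3))$. Let $y\ge1$. The maximal pair $((p,q),(p,q))$ has $T=\rt X_\rho*[y+1,y]$. Hence $\la$ is odd and $\|X_\rho*[y+1,y]\|\le\sqrt2$. By Hypothesis~\ref{hyp}, $\rho$ is $(2,1)$ or basic. In the first case $\la=\de_4$ is even. In the second case $Y=X_{R+1}*[R,1]$ and $Z=X_{R+1}$. The character $[R,1]\chi_y$ contains $\chi_{y-1}+\chi_y+\chi_{y+1}$, so \eqref{adj} gives $\|L\|\ge2\sqrt2$.
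\end{proof}

\begin{Lem}\label{three}
If $\ell(\la)=3$ and $\nu\supseteq\de_3$, then $(\la,\nu)$ is not tame.
\end{Lem}
\begin{proof}
Suppose that it is tame. Enlarge $(\de_3,\de_3)$ to a maximal pair $(\al,\be)$. Since $C(\al,\be)\ge2$, Lemma~\ref{small}(a) forces $(\al,\be)=(\la,\nu)$ and $g_{\la\nu}=1$. Then \eqref{E} gives $2N+N'\le3$. By Lemma~\ref{stair}(b), $\la\ne\de_3$. So $N=1$, $N'\le1$, and $\la$ has exactly one off-diagonal corner.

If $\nu$ is a rectangle, we may take $\nu=(x,x,x)$. Then $\la=(x+2,x,x-2)$ by Lemma~\ref{g}(b), and this has at least two off-diagonal corners. Hence $\nu$ has exactly two corners, $N'=1$ and $\la=(a,b,1)$. One $\nu^-$ is a partner of $(a,b)$ and of no other $\la^-$.

Suppose that $\nu$ has Durfee size $2$. For $\nu=(y,y,2^t)$, Lemma~\ref{g}(c) shows that $N'$ is even. For $\nu=(y,y,1^t)$ it shows that $N'=1$ requires $a-b=t+3$. Then both $(a,b+1)$ and $(a,b,1)$ are partners of $\nu$, and $N'\ge2$ by \eqref{gbranch}.

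So $\nu$ has Durfee size $3$, and the above $\nu^-$ arises by removing the box $(3,3)$. We may assume that $\nu$ has three rows. By Lemma~\ref{g}(b), $\nu^-$ is $(a,b,0)+\om_5$ or $(a,b,0)+\om_6$. It then equals $(a,b-1,1)+\om_3$ or $(a-1,b,1)+\om_3$, respectively, and is a partner of a second $\la^-$. This is a contradiction.
\end{proof}

\begin{Lem}\label{four}
If $\ell(\la)\ge4$ and $\nu\supseteq\de_3$, then $(\la,\nu)$ is not tame.
\end{Lem}
\begin{proof}
Suppose that it is tame. By Corollary~\ref{max}(b), $\nu\not\supseteq\de_4$. So we may assume that $\nu$ has three rows or that $\nu_3=1$, and all pairs have length at most $3$. Let $m$ be the largest size of a pair of length $3$, and put $r=n-m\ge1$. Call the pairs of length $3$ and size $m$ \emph{top} pairs. They are maximal. By Corollary~\ref{max}, $\la$ is odd, and every top pair $(\al,\be)$ has the following properties:
\begin{equation}\label{top}
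\begin{gathered}
g_{\al\be}=1,\qquad\|X_{\la/\al}\|=1,\qquad\nu/\be\text{ is a line},\\
\be\text{ is the only partner of $\al$ inside $\nu$}.
\end{gathered}
\end{equation}
In particular $\la\ne\de_4$. Fix a top pair and write $\al=(a,b,c)$.

\emph{Step 1: $r\ge2$.} Suppose $r=1$, so that $\la=(a,b,c,1)$. Let $\Sigma$ consist of all pairs $(\al^-,\be^-)$. Then $\Sigma^+=\{(\al,\be)\}$, and the subtracted term is $4X_2$. A pair contributes $4g_{\al^-\be^-}X_2$. This is halved if $\al^-=(a,b,1)$, and doubled if $\nu/\be^-$ is disconnected. The contributions add up to at most $6X_2$.

As $\al\ne(4,3,2)$, some pair has $\al^-\ne(a,b,1)$. So no $\nu/\be^-$ is disconnected, and $\nu$ is a rectangle. Thus $\nu=(x,x,x)$, where $x$ is odd because $\la$ is odd. The partition $\be=(x,x,x-1)$ has two corners. Hence there are exactly two pairs in $\Sigma$, $c=2$, and $\al$ has exactly two corners. But the partners of $\be$ are $(x+2,x,x-3)$, $(x+2,x-1,x-2)$ and $(x+1,x,x-2)$. So $\al=(7,5,2)$, which has three corners.

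\emph{Step 2: the position of the line.} Let $\be+e_i\subseteq\nu$. By \eqref{top}, $\be+e_i$ contains no partner of $\al$ other than $\be$. We claim that, after conjugating $\nu$ if necessary, one of the following holds.
\begin{enumerate}
\item[(I)] $i=1$ and $\be_1=a$.
\item[(II)] $i\in\{2,3\}$, the partition $\al+e_i$ is a partner of $\be+e_i$, and $\al-e_{i-1}+e_i$ is a partner of $\be$.
\end{enumerate}

First let $\nu$ have three rows, and write $\be=\al+\om_j$ as in Lemma~\ref{g}(b). If $i=2$, then either $\be_1\ge\be_2+2$ or $\be_1>\be_2=\be_3$. If $i=3$, then $\be_2\ge\be_3+2$. Under these conditions, an entry $j\to j'$ below means that $\al+\om_{j'}$ is a second partner contained in $\be+e_i$:
\[\begin{array}{l|l|l}
i=1&1\to0,\quad3\to0,\quad4\to1,\quad5\to2,\quad6\to3&\text{remaining: }j=0,2\\
i=2&0\to1,\quad2\to0,\quad3\to1,\quad5\to3,\quad6\to4&\text{remaining: }j=1,4\\
i=3&0\to2,\quad1\to3,\quad2\to5,\quad3\to5,\quad4\to6&\text{remaining: }j=5,6
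\end{array}\]
For $i=1$ we obtain (I). In the remaining cases with $i=2,3$ the line is a row, and $\be+e_i=(\al+e_i)+\om_j$ is a partner of $\al+e_i$. Moreover $\be=(\al-e_{i-1}+e_i)+\om_{j'}$ with $j'=0,3,3,4$ for $j=1,4,5,6$, respectively. This gives (II).

Now let $\nu_3=1$, write $\be=(x,y,1^t)$, and use Lemma~\ref{g}(a). We describe partitions of this form by their first two parts.
\begin{itemize}
\item Let $i=1$. If $x<a$, then $(x+1,y)$ or $(x+1,y-1)$ is a second partner. So (I) holds.
\item Let the added box be in the first column. Then $(x,y-1)$ or $(x-1,y)$ is a second partner, unless $(x,y)$ is $(b+1,c+1)$ or $(b,c+2)$. In these cases $\be'_1=a$, and (I) holds for $\nu'$.
\item Let $i=2$, so that $x\ge y+2$. If $y\le b$, then $(x-1,y+1)$ or $(x,y+1)$ is a second partner. So $y=b+1$ and $b+3\le x<a$, and (II) follows from Lemma~\ref{g}(a).
\end{itemize}

\emph{Step 3: (II) is impossible.} By maximality $\al_i=\la_i$, and then $\al_{i-1}=\la_{i-1}$ by Lemma~\ref{small}(b). Put $\ka=\al-e_{i-1}$. Row $i$ of $\la/\ka$ is empty, so $X_{\la/\ka}=\rt X_1X_{\la/\al}$. Let $\Sigma$ consist of the pairs $(\ka,\be^-)$. By (II) and \eqref{gbranch}, $\sum_{\be^-}g_{\ka\be^-}\ge2$. By \eqref{indres},
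\[T(\ka,\be^-)\ge2\rt g_{\ka\be^-}X_1X_{\la/\al}.\]
For $\ka^+\ne\al$ the diagram $\la/\ka^+$ is disconnected, since $r\ge2$. Thus $\Sigma^+=\{(\al,\be)\}$ by \eqref{top}. Proposition~\ref{local} gives $L_{m-1}\ge2\rt X_1X_{\la/\al}$, which has norm at least $4$.

\emph{Step 4: (I) is impossible.} By \eqref{first} and maximality, $a=\la_1$. So $\be=(a,\pi)$, $\nu=(a+r,\pi)$ and $g_{(b,c),\pi}=1$. Let $\Sigma$ consist of all pairs $((a,\ka),(a,\pi^-))$. The pairs covering them have the form $((a,\ga),(a,\pi))$, because a partner of $(a+1,\pi^-)$ has first part larger than $a$. Each $\nu/(a,\pi^-)$ is a row together with an isolated box. Hence \eqref{first}, \eqref{branch} and \eqref{E} give
\begin{align*}
\sum_\Sigma T-\rt X_1\sum_{\Sigma^+}T
&=\rt X_1\Bigl(\sum_{\ka,\pi^-}C(\ka,\pi^-)\,\partial X_{\hat\la/\ka}-\rt\sum_\ga C(\ga,\pi)X_{\hat\la/\ga}\Bigr)\\
&=\rt X_1\sum_\ga E(\ga,\pi)X_{\hat\la/\ga}.
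\end{align*}
By \eqref{grow}, tameness requires $E(\ga,\pi)\le1$ for all $\ga\subseteq\hat\la$. Lemma~\ref{E2} with $\ga=(b,c)$ leaves $\pi=(2,1)$ and $\pi=(2,2)$. We have $E((3),(2,1))=E((4),(2,2))=\sqrt2$. Therefore $\pi=(2,2)$ and $\la=(a,3,2,1)$ with $a\ge5$.

Now add the pair $((a-1,3,1),(a-1,2,2))$ to $\Sigma$. As in Step~3, this does not change $\Sigma^+$, and it contributes $2\rt X_1X_{\la/\al}$. This is the final contradiction.
\end{proof}

\begin{Prop}\label{list}
Let $\la\in DP_n$ be not basic and let $[\nu]$ be not linear. If $(\la,\nu)$ is tame, then up to conjugation of $\nu$ one of the following holds:
\begin{enumerate}
\item[(i)] $\nu=(n-1,1)$, and $\la$ is a staircase or is odd with exactly one off-diagonal corner;
\item[(ii)] $\la=\de_k$ with $k\ge3$, and $\nu$ is $(n-2,2)$ or $(n-2,1^2)$;
\item[(iii)] $(\la,\nu)$ is $((3,1),(2,2))$, $((3,2),(3,2))$, $((3,2),(3,1^2))$ or $(\de_3,(3,3))$.
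\end{enumerate}
\end{Prop}
\begin{proof}
Up to conjugation, $\nu$ has two rows, contains $\de_3$, or is a hook $(n-k,1^k)$ with $2\le k<n/2$. The first two cases are covered by Lemmas \ref{natural}, \ref{two}, \ref{tworow}, \ref{three} and \ref{four}. In the third case $(\la,(n-k,k))$ is tame by \eqref{hook}. Hence $k=2$, and $\la$ is a staircase or $(3,2)$.
\end{proof}

\subsection{Products of two spin characters}
For $f,h\in\Gamma$ of the same degree put $f\circ h=\sum_\pi\langle f*[\pi],h\rangle s_\pi$. This operation is commutative. By the Cauchy identity and \eqref{indres},
\begin{equation}\label{circ}
(Q_r*\chi)\circ h=h*\chi,\qquad(X_1f)\circ h=s_1\,(f\circ\partial h).
\end{equation}
In this subsection, inequalities between symmetric functions refer to Schur coefficients. They are implied by inequalities in the basis $X_\la$.

\begin{Lem}\label{Pfree}
The function $P_{(a,b)}$ with $b\ge1$ is a multiplicity-free sum of Schur functions if and only if $b=1$ or $a=b+1$. If $\ell(\al)=3$ and $|\al|$ is even, then $P_\al$ is multiplicity-free if and only if $\al$ is $(a,2,1)$, $(4,3,1)$ or $(5,4,3)$.
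\end{Lem}
\begin{proof}
Multiplicity-free $P$-functions are classified in \cite{SvW}; we derive the cases we need. If $b=1$ or $a=b+1$, the two inequalities in Lemma~\ref{g}(c) cannot both be strict, and hooks occur at most once. Otherwise $g_{(a,b),(a-1,b,1)}=2$.

For three rows we use Lemma~\ref{g}(d). The listed partitions have $\theta=(a-3)$, $(1,1)$ and $(2,2,2)$. For the first two, both formulas clearly give at most $1$. For $\theta=(2,2,2)$, there is at most one pair of complementary two-row shapes in $\theta$ with given sizes, and $\langle s_{(2,1)},s_As_B\rangle\le1$. For every other $\theta$ of even size, one of the following choices gives at least $2$:
\[\begin{array}{l|c|l|l}
\theta&j&A&B\\\hline
\theta_1>\theta_2>\theta_3=0&2&\theta&(2)\\
\theta_1=\theta_2\ge2,\ \theta_3=0&2&(\theta_1,\theta_1-1)&(2,1)\\
\theta_3=1&2&(\theta_1,\theta_2)&(2,1)\\
\theta_1>\theta_3\ge2&3&\theta-(1,1,2)&(1)\\
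\theta_1=\theta_3\ge3&3&\theta-(1,2,3)&(2,1)
\end{array}\]
\end{proof}

\begin{Lem}\label{square}
Let $n\ge4$ and let $\la$ be not basic. If $\spin\la\spin\la$ is multiplicity-free, then $\la$ is $(3,2)$ or $\de_3$. If $\ell(\la)=2$, then $K(\la,\la,\nu)\ge2$ for some $\nu$.
\end{Lem}
\begin{proof}
By \eqref{mult} we need $K(\la,\la,\nu)\le\ep_\la^2$ for all $\nu$. Put $B_j=\sum_{|\ka|=n-j}\langle X_{\la/\ka},X_{\la/\ka}\rangle$. By \eqref{young},
\[K(\la,\la,(n-j,1^j))=B_j-B_{j-1}+\dots\pm B_0 .\]
If $\la$ has at least two off-diagonal corners, then $B_1-B_0\ge3$. Staircases $\de_k$ with $k\ge4$ are excluded by Lemma~\ref{stair}(c), as $\de_4$ is even. So let $\la$ have exactly one off-diagonal corner.

If there is also a diagonal corner, then $B_1=3$. The two corners together contribute $4$ to $B_2$. Unless $\la=(3,1)$, a domino can be removed as well, so $B_2\ge5$ and $j=2$ gives at least $3$. The partition $(3,1)$ is even, and $j=1$ gives $2$.

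If there is no diagonal corner, then $B_1=2$. If the last part is at least $3$, then $B_2=4$, and $j=2$ gives $3$. Otherwise $\la=(k,k-1,\dots,2)$ and $X_{\la/\ka}=\partial X_{\de_k\setminus\ka}$. Hence $B_2=3$, so $j=2$ gives $2$. For $k\ge4$ we have $B_3=5$, so $j=3$ gives $3$.
\end{proof}

\begin{Lem}\label{spinspin}
Let $\la\ne\mu$ be not basic. If $\spin\la\spin\mu$ is multiplicity-free, then $\{\la,\mu\}$ is $\{(4,1),(3,2)\}$ or $\{(5,1),\de_3\}$.
\end{Lem}
\begin{proof}
Put $\tau=\ep_\la\ep_\mu$, so that $K(\la,\mu,\nu)\le\tau$ for all $\nu$. Let $t=\ell(\mu)-\ell(\la)\ge0$. By Lemma~\ref{div}, $t\le2$. Put
\[\al=\la\cap\mu,\qquad m=|\al|,\qquad r=n-m,\qquad X=X_{\la/\al},\qquad Y=X_{\mu/\al}.\]
By \eqref{young}, skewing $X_\la\circ X_\mu$ by $h_j$ gives $\sum_{|\ka|=j}X_{\la/\ka}\circ X_{\mu/\ka}$. As in Dvir's recursion, it follows that $\sum_\pi K(\la,\mu,(m,\pi))s_\pi=X\circ Y$, and that
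\begin{equation}\label{second}
L:=\sum_\pi K(\la,\mu,(m-1,\pi))s_\pi\ \ge\ \sum_{\al^-}X_{\la/\al^-}\circ X_{\mu/\al^-}-s_1(X\circ Y).
\end{equation}
So all Schur coefficients of $X\circ Y$ and $L$ are at most $\tau$.

\emph{Step 1: the two skew diagrams.} The coefficient of $X_\sigma$ in $X$ is a multiple of $2^{\ell(\sigma)/2}$. If $t=0$, the same holds for $Y$, and we get $X=Y=Q_r$. If $t=1$, then $\tau=\sqrt2$, so $X=Q_r$ and $Y=X_r$ by Lemma~\ref{small}. In both cases put $\ga=(r)$.

Let $t=2$. All constituents of $Y$ have length at least $2$. By Lemma~\ref{div} we get $\|Y\|=1$, so $Y=X_\ga$ with $\ell(\ga)=2$. If $X$ contains some $X_\sigma$ with $\ell(\sigma)\ge2$, then $\ell(\sigma)=2$ and $K(\sigma,\ga,\pi)\le1$ for all $\pi$. This forces $\sigma=\ga$, since otherwise the case $t=0$ of the above formula gives a value at least $2$. Then $\ga=(2,1)$ by Lemma~\ref{square}. So either $X=Q_r$, or $\ga=(2,1)$ and $\la/\al$ is a connected diagram of three boxes that is not a line. We call the latter the \emph{bent case}.

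In all cases both skew diagrams are connected. If $t$ is even, then $\la$ and $\mu$ are odd. Also $X\circ Y=\tau P_\theta$, where $\theta=(3)$ in the bent case, and $\theta=\ga$ otherwise.

\emph{Step 2: suppose that some off-diagonal corner of $\al$ is not adjacent to one of the two skew diagrams.} By \eqref{circ} and \eqref{branch}, its term in \eqref{second} is at least $2s_1(X\circ Y)$. Hence $L\ge\tau s_1P_\theta$. The function $s_1P_\theta$ contains $2s_{(r,1)}$ if $\theta=(r)$ with $r\ge2$. It contains $2s_{(a,b,1)}$ if $\theta=(a,b)\ne(2,1)$, because $(a,b)$ and $(a-1,b,1)$ are partners of $\theta$. So $\theta=\ga$ is $(1)$ or $(2,1)$, and $X=Q_r$.

Now $s_{(r,1)}$ occurs in $s_1P_\theta$ and in every $P_\sigma$ of degree $r+1$. So there can be no further contribution to \eqref{second}. In particular $\al$ has only one corner, which implies $t\ge1$ and $\mu=(\al,\ga)$. Let $\ka$ be $\al$ without this corner.

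If the corner is adjacent to $\la/\al$, then $\ka+e_1\subseteq\la$, and this gives a further contribution through $\partial X_{\la/\ka}$. If it is not adjacent to $\la/\al$ and the last part of $\al$ is at least $3$, then $(\ka,1)\subseteq\mu$ gives a further contribution through $\partial X_{\mu/\ka}$. So the last part of $\al$ is $2$. Then $\mu=\de_k$ and $\la=(k+1,k-1,\dots,2)$, which is excluded by Lemma~\ref{stair}(b).

\emph{Step 3: every off-diagonal corner of $\al$ is adjacent to both skew diagrams.} There is such a corner, because at least two boxes can be added to $\al$. The skew diagrams occupy disjoint intervals of rows. So the corner is unique; let it lie in row $a$. The parts $\al_1,\dots,\al_a$ are consecutive, and the remaining parts form $\de_c$ with $c\ge0$. We may assume that $\la/\al$ is the upper diagram. It occupies the rows $1,\dots,a$, and $\mu_{a+1}=\al_a-1$.

In the bent case this gives $\mu=\de_4$, which is even. So $\la/\al$ is a row and $a=1$, or a column and $a=r\ge2$. Accordingly put $\xi=[r+1]$ or $\xi=[r,1]$. Let $Y_0=X_{\mu/(\al-e_a)}$. By \eqref{circ}, the corner contributes $Y_0*\xi$, and $X\circ Y=Y$.

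\emph{Case $c=0$.} Here $a=\ell(\la)\ge2$, $t\ge1$ and $\mu=(\al,\ga)$. If $\ga=(2,1)$, then $\mu=\de_5$ is even. So $\ga$ is not a staircase. By \eqref{pieri}, $Y_0=\rt X_1Y-Z$ with $Z=X_{\ga+e_1}$. Therefore $\langle\partial Y_0,Y\rangle=\rt\langle\partial Y,\partial Y\rangle\ge2\sqrt2$, and
\[L\ge X_1\partial Y_0-Y_0-\tfrac1{\sqrt2}X_1Y\ge\tfrac1{\sqrt2}X_1Y+Z\ge2Z=2\tau P_{\ga+e_1},\]
a contradiction.

\emph{Case $c\ge1$.} The diagonal corner is not adjacent to $\la/\al$. By \eqref{circ} and \eqref{branch}, its term is $s_1Y+[c\ge2]\rt s_1X_{\mu/\ka}$, where $\ka$ arises from $\al$ by moving this corner to row $a+1$. Thus
\[L\ge Y_0*\xi+[c\ge2]\,\rt s_1X_{\mu/\ka}.\]

Let $t=0$. Then $Y_0=Q_{r+1}*\xi'$, where $\xi'=[r,1]$ if $\mu/\al$ is a row with $r\ge2$, and $\xi'$ is trivial otherwise. If $\xi$ or $\xi'$ is not trivial, then $L\ge Q_{r+1}*[r,1]\ge4P_{(r,1)}$. So both are trivial, and $Y_0*\xi=2P_{r+1}$. If $c\ge2$, then $X_{\mu/\ka}$ contains $X_r$, and the coefficient of $s_{(r+1)}$ in $L$ exceeds $2$. So $a=c=r=1$, which gives $\la=(4,1)$ and $\mu=(3,2)$.

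Let $t\ge1$. By Lemma~\ref{small}(b), $\mu$ is a staircase. Hence $\ga=(c+t,\dots,c+1)$ and $Y_0=X_{\ga+e_1}$. If $t=2$, then $L\ge Y_0*\xi\ge Y_0=2P_{(c+3,c+1)}$, which contradicts Lemma~\ref{Pfree}. So $t=1$ and $r=c+1$. If $a\ge2$, then $Y_0*\xi\ge2\rt P_{(r,1)}$. If $a=1$ and $c\ge2$, then $X_{\mu/\ka}=X_{(c,1)}$, and both summands above contain $s_{(r,1)}$. So $a=c=1$, which gives $\la=(5,1)$ and $\mu=\de_3$.
\end{proof}

\subsection{The classification}
It remains to check the products that have not been excluded, and to treat the basic spin characters.

\begin{Lem}\label{free}
All products listed in Proposition~\ref{list}, Lemma~\ref{square} and Lemma~\ref{spinspin} are multiplicity-free.
\end{Lem}
\begin{proof}
By \eqref{mult} it suffices to check two things. First, $K(\la,\mu,\nu)\le\ep_\la\ep_\mu$. Second, $[\nu](\la)=0$ whenever $\la$ is odd and $K(\la,\la,\nu)=2$.

In Proposition~\ref{list}(i), a coefficient $\sqrt2$ occurs only for $\la$ and $\mu$ of different parity, and a coefficient $2$ only for odd $\la$ and $\mu$. If $K(\la,\la,\nu)=2$, then $\la$ has a part $1$, and $[n-1,1](\la)=0$. For Proposition~\ref{list}(ii) we use Lemma~\ref{stair}(a). The $\mu^i$ have length $k-1$, and passing to $[n-2,1^2]$ adds $X_\de$ by \eqref{hook}.

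For the small cases, \eqref{exact} and Lemma~\ref{stair} give
\begin{align*}
X_{(3,1)}*[2,2]&=\rt X_4+X_{(3,1)},\\
X_{(3,2)}*[4,1]&=2X_{(4,1)}+X_{(3,2)},\\
X_{(3,2)}*[3,2]&=\rt X_5+2X_{(4,1)}+X_{(3,2)},\\
X_{(3,2)}*[3,1^2]&=\rt X_5+2X_{(4,1)}+2X_{(3,2)},\\
X_{\de_3}*[3,3]&=\rt X_{(5,1)}+X_{\de_3},\\
X_{\de_3}*[3,2,1]&=2X_6+\rt X_{(5,1)}+2\rt X_{(4,2)}.
\end{align*}
Together with Lemma~\ref{stair}(a) and \eqref{hook}, these determine all $K(\la,\mu,\nu)$ for $\la=(3,2)$ and $\la=\de_3$. Since $[3,1^2]$ vanishes on odd permutations, the remaining claims can be read off.
\end{proof}

\begin{Lem}\label{basic}
Let $n\ge4$.

\textup{(a)} $\spin n[\nu]$ is multiplicity-free if and only if $\nu$ is a rectangle or a near-rectangle, and $\nu\not\supseteq\de_3$ for odd $n$, $\nu\not\supseteq\de_4$ for even $n$.

\textup{(b)} $\spin n\spin\mu$ is multiplicity-free if and only if $\mu$ is $(n)$, $(n-1,1)$ or $(k+1,k)$, or $n$ is even and $\mu$ is $(n-3,2,1)$, $(4,3,1)$ or $(5,4,3)$.
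\end{Lem}
\begin{proof}
For $\mu=(n)$ the multiplicities in \eqref{mult} are at most $1$. For $\mu\ne(n)$ the multiplicity is $g_{\mu\nu}$ times $2^{(\ell(\mu)-1)/2}/\ep_{(n)}\ep_\mu$. This factor is $1$ if $\ell(\mu)=2$, or if $\ell(\mu)=3$ and $n$ is even. Otherwise it is at least $2$. So (b) follows from Lemma~\ref{Pfree}.

In (a), the condition on the lengths of the partners of $\nu$ is equivalent to the stated condition on $\de_3$ or $\de_4$. In addition, $\sum_\mu g_{\mu\nu}Q_\mu=Q_{(\nu+\de)/\de}$ must be $Q$-multiplicity-free, where $\de=\de_{\ell(\nu)-1}$. We apply the main theorem of \cite{Sch} to this diagram. It says that this holds for all rectangles, fails if $\nu$ has three or more corners, and holds for $\nu=((b+d)^a,d^c)$ with two corners exactly when $1\in\{a,b,c,d\}$.
\end{proof}

\begin{Th}\label{main}
Let $n\ge4$, let $\la,\mu\in DP_n$, and let $\nu$ be a partition of $n$.

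\textup{(A)} The product $\spin\la[\nu]$ is multiplicity-free if and only if, possibly after conjugating $\nu$, one of the following holds:
\begin{enumerate}
\item[(i)] $\nu=(n)$;
\item[(ii)] $\la=(n)$, and $\nu$ is a rectangle or a near-rectangle that does not contain $(3,2,1)$ if $n$ is odd, and does not contain $(4,3,2,1)$ if $n$ is even;
\item[(iii)] $\nu=(n-1,1)$, and $\la$ is odd and has exactly one off-diagonal corner;
\item[(iv)] $\la$ is a staircase, and $\nu$ is $(n-1,1)$, $(n-2,2)$ or $(n-2,1^2)$;
\item[(v)] the product is $\spin{3,1}[2,2]$, $\spin{3,2}[3,2]$, $\spin{3,2}[3,1^2]$ or $\spin{3,2,1}[3,3]$.
\end{enumerate}

\textup{(B)} The product $\spin\la\spin\mu$ is multiplicity-free if and only if, possibly after interchanging the factors, one of the following holds:
\begin{enumerate}
\item[(i)] $\la=(n)$, and $\mu$ is $(n)$, $(n-1,1)$ or $(k+1,k)$;
\item[(ii)] $\la=(n)$, $n$ is even, and $\mu$ is $(n-3,2,1)$, $(4,3,1)$ or $(5,4,3)$;
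\item[(iii)] the product is $\spin{3,2}\spin{3,2}$, $\spin{3,2}\spin{4,1}$, $\spin{3,2,1}\spin{3,2,1}$ or $\spin{3,2,1}\spin{5,1}$.
\end{enumerate}
\end{Th}
\begin{proof}
A product with a linear character is irreducible. Products with a basic factor are settled by Lemma~\ref{basic}. In all other cases the conditions are necessary by Proposition~\ref{list} and Lemmas \ref{square} and \ref{spinspin}. They are sufficient by Lemma~\ref{free}.
\end{proof}

\begin{Rem}
Products of two ordinary characters are classified in \cite{BB}. With Theorem~\ref{main}, all multiplicity-free products of two irreducible characters of $\tS_n$ are therefore known.
\end{Rem}

\end{document}
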